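# Poincaré duality on homotopically stratified spaces without tubular neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Poincaré duality for the intersection homology of every locally compact homotopically stratified space with ENR strata whose dense regular part is a homology manifold. We assume no approximate tubular neighbourhoods, no compact domination of links and no dimension restrictions. The singular strata need not be manifolds: we prove that they are automatically homology manifolds. Perversities and local coefficients are arbitrary, and the torsion condition we obtain is necessary and sufficient. We also prove Verdier biduality for constructible complexes on these spaces, and Poincaré duality for their homotopy links.

## 1. Introduction

### 1.1 Previous results

Goresky and MacPherson [GM] proved Poincaré duality for intersection homology of pseudomanifolds over a field. Goresky and Siegel [GS] obtained it over $\mathbb Z$ under a torsion condition on links. There are extensions to cs-spaces [HS] and to general perversities [F3], and refinements over rings [CST, F4]. Verdier duality for constructible complexes is treated in [Bo, V]. All these results use conical charts.

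Quinn's homotopically stratified spaces [Q] need not have such charts. The strongest duality theorem I know for them is Friedman's [F]. It shows that the Goresky–Siegel condition suffices for duality under the following hypotheses.

1. All strata are manifolds.
2. The local homotopy links are compactly dominated.
3. Every singular point has a local approximate tubular neighbourhood. Hughes [Hu2] provides these under compactness assumptions when all non-minimal strata have dimension at least 5.
4. There is no stratum of codimension one, the perversity is of Goresky–MacPherson type, and the coefficients are finitely generated and free.

We remove hypotheses 2, 3 and 4. In place of hypothesis 1, the singular strata need only be finite-dimensional and locally contractible, and the regular part need only be a homology manifold. Section 7 shows that the class of spaces is strictly larger, even among compact high-dimensional spaces with manifold strata.

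### 1.2 Setting

Throughout, $R$ is a commutative noetherian domain of finite global dimension, for example a principal ideal domain (PID). A *homology $d$-manifold* is a Euclidean neighbourhood retract (ENR) $Y$ whose local homology sheaves, with stalks $H_i(Y,Y-y;R)$, vanish for $i\ne d$ and form a local system $\mathcal O_Y$ of invertible $R$-modules for $i=d$.

Let $X$ be a locally compact separable metric space with a closed filtration
$$\emptyset=X^{-1}\subset X^0\subset\dots\subset X^m=X.$$
The superscripts are only labels. We assume that each layer $X_k=X^k-X^{k-1}$ is an ENR, and call its components *strata*. We assume that $X_{\rm reg}=X_m$ is dense and is a homology $n$-manifold, with orientation system $\mathcal O$. Strata outside $X_{\rm reg}$ are *singular*.

For a singular stratum $S\subset X_k$, let $\Pi_S$ be the space of paths $\gamma:I\to X$ with $\gamma(0)\in S$ and $\gamma((0,1])$ in a single stratum of $X-X^k$. Put $e(\gamma)=\gamma(0)$ and $\mathrm{ev}(\gamma)=\gamma(1)$. The *homotopy link* at $x\in S$ is $L_x=e^{-1}(x)$. We assume that $X$ is homotopically stratified, in the following form.

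* **(H1)** There are an open set $N$ with $N\cap X^k=S$ and a map $\rho:N\times I\to X$ with $\rho(y,1)=y$. The path $\rho_y=\rho(y,\cdot)$ is constant for $y\in S$ and lies in $\Pi_S$ for $y\in N-S$.
* **(H2)** The map $e:\Pi_S\to S$ has the homotopy lifting property for metrizable spaces, with lifts along whose tracks the stratum of $\gamma(1)$ is constant.

Quinn imposes these conditions on pairs of strata. Hughes [Hu1, Corollary 6.2 and Theorem 6.3] showed that every closed union of strata is then stratified forward tame, and that its stratified holink evaluation is a stratified fibration. Applied to $X^k$, as in [F], this gives (H1) and (H2). Density of $X_{\rm reg}$ is no restriction in the setting of [F]; see the remark after Lemma 3.

A bounded complex of sheaves is *weakly constructible* if its cohomology sheaves are locally constant on strata. It is *constructible* if their stalks are also finitely generated.

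Theorem A(1) will give each stratum a dimension. A *perversity* is any function $p$ from the singular strata to $\mathbb Z$. Its complement is $q(S)=\operatorname{codim}S-2-p(S)$.

Let $\mathcal E$ be any local system of $R$-modules on $X_{\rm reg}$. As in [F2, F3], a chain is a finite sum $\sum e_\sigma\sigma$ of singular simplices, where $e_\sigma$ is a section of $\sigma^*\mathcal E$ over $\sigma^{-1}(X_{\rm reg})$. The boundary restricts coefficients to faces. An $i$-simplex is *allowable* if
$$\sigma^{-1}(S)\subset\text{the }(i-2-q(S))\text{-skeleton of }\Delta^i\quad\text{for all singular }S.$$
The complex $I^pC_*(X;\mathcal E)$ consists of the chains $\xi$ such that $\xi$ and $\partial\xi$ involve only allowable simplices. Its homology is $I^pH_*$, and locally finite chains give $I^pH^\infty_*$. The same definitions apply to $L_x$, with strata and coefficients pulled back by $\mathrm{ev}$.

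The *Deligne sheaf* $\mathcal P=\mathcal P_p(\mathcal E)$ is characterized by
$$\mathcal P|_{X_{\rm reg}}=\mathcal E,\qquad i_S^*\mathcal P\in D^{\le p(S)},\qquad i_S^!\mathcal P\in D^{\ge p(S)+2},\tag{1}$$
where $i_S$ is the inclusion of a singular stratum. For Goresky–MacPherson perversities these are the axioms AX1 of [GM].

### 1.3 Results

**Theorem A.** Let $X$ be as in §1.2.

1. Every singular stratum is a homology manifold of dimension less than $n$.
2. The Verdier dual $DF$ of a constructible complex $F$ is constructible, and $F\to DDF$ is an isomorphism.
3. If $\mathcal E$ has finitely generated stalks, then $I^pH_*(L_x;\mathcal E)$ is finitely generated for all $p$ and $x$. So is $I^pH_*(X;\mathcal E)$ if $X$ is compact.

**Theorem B.** Let $p,q$ be complementary perversities, $\mathcal E$ any local system, and $M$ any $R$-module. Put $\mathcal E^\dagger=\mathcal Hom(\mathcal E\otimes\mathcal O,M)$.

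1. The sheaf $\mathcal I^p(\mathcal E)$ of singular intersection chains is weakly constructible, and $\mathcal I^p(\mathcal E)[-n]\cong\mathcal P_p(\mathcal E\otimes\mathcal O)$.
2. For open $U\subset X$ there are canonical duality maps
$$\Phi_U:I^qH^\infty_{n-i}(U;\mathcal E^\dagger)\longrightarrow \operatorname{Ext}^i_R(I^pC_*(U;\mathcal E),M).$$
They are isomorphisms for all $U$ and $i$ if and only if
$$\begin{aligned}\operatorname{Ext}^i_R(\mathcal E_y,M)&=0&&(y\in X_{\rm reg},\ i>0),\\ \operatorname{Ext}^i_R(\tau_{\le q(S)}I^pC_*(L_x;\mathcal E),M)&=0&&(x\in S\text{ singular},\ i>q(S)).\end{aligned}\tag{T}$$
Here $\operatorname{Ext}^i=H^i\mathrm{RHom}$, and $\tau_{\le}$ is homological truncation.
3. Let $x$ lie in a stratum $S\subset X_k$ of codimension $c>0$. If (T) holds on $X-X^k$, then
$$\mathcal O_{S,x}\otimes I^qH_{c-1-i}(L_x;\mathcal E^\dagger)\cong\operatorname{Ext}^i_R(I^pC_*(L_x;\mathcal E),M).$$

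**Corollary C.**

1. Let $M$ be injective, for example $M=R$ a field, or $R=\mathbb Z$ and $M=\mathbb Q/\mathbb Z$. Then, with no further hypothesis,
$$I^qH^\infty_{n-i}(X;\mathcal E^\dagger)\cong\operatorname{Hom}(I^pH_i(X;\mathcal E),M).$$
2. Let $M=R$ be a PID with fraction field $Q$, and let $\mathcal E$ have finitely generated free stalks. Then (T) holds if and only if every $I^pH_{q(S)}(L_x;\mathcal E)$, $x\in S$, is torsion free. In that case there are exact sequences
$$0\to\operatorname{Ext}^1(I^pH_{i-1}(X;\mathcal E),R)\to I^qH^\infty_{n-i}(X;\mathcal E^\dagger)\to\operatorname{Hom}(I^pH_i(X;\mathcal E),R)\to0.$$
Suppose also that $I^pH_{i-1}(X;\mathcal E)$ is finitely generated, as it is for compact $X$. Then the middle term has torsion submodule $\operatorname{Hom}(\operatorname{Tors}I^pH_{i-1},Q/R)$ and torsion-free quotient $\operatorname{Hom}(I^pH_i,R)$.

Theorem B(3) supplies the duality of homotopy links that was unavailable in [F, §8]. In particular, for oriented $X$ over a field, the upper and lower middle perversity Witt conditions agree.

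Theorem A(1) is a stratified analogue of the Daverman–Husch theorem [DH] on the base of an approximate fibration from a manifold. Theorem A(3) is a homological counterpart of Quinn's use of duality to relate forward and reverse tameness [Q, §2].

**Method.** In [F], tubular neighbourhoods are used to compute with infinite chains, which homotopy equivalences do not preserve. Here all local computations use finite chains or ordinary sheaf cohomology. Finite generation then follows from naturality in the coefficient module.

## 2. Preliminaries

### 2.1 Sheaves

Functors on complexes are derived. We use the projection formula and Verdier duality as in [KS, Chapters II–III]. For $M\in D^b(R)$, and $a$ the map to a point, put $D_MF=R\mathcal Hom(F,a^!M)$ and $D=D_R$. Then
$$R\Gamma(U;D_MF)=\mathrm{RHom}(R\Gamma_c(U;F),M).\tag{2}$$
Boundedness is preserved because $X$ is finite-dimensional and $R$ has finite global dimension. We write $C_*$ for singular chains over $R$, and record four facts.

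**(S1)** Let $Y$ be metrizable, and let $G\in D^b(Y\times I)$ have locally constant cohomology on each segment $y\times I$. By proper base change, $\mathrm{pr}_*G\to G|_{Y\times t}$ is an isomorphism on stalks for every $t$. This does not require $Y$ to be locally compact [St]. Hence $G|_{Y\times0}\cong G|_{Y\times1}$ naturally in $G$, and the restrictions $H^*(Y\times I;G)\to H^*(Y\times t;G)$ are isomorphisms.

**(S2)** Call a complex *locally constant* if its cohomology sheaves are. Let $S$ be an ENR, and let $V$ be a neighbourhood of $x$ that contracts to $x$ in $S$. By (S1), a locally constant $B\in D^b(S)$ is isomorphic on $V$ to the constant complex $B_x$, naturally in $B$. In particular, locally constant complexes are closed under cones and under $-\otimes M$. Comparison of sheaf and singular cohomology gives a natural isomorphism
$$R\Gamma_x(S;B)\cong\mathrm{RHom}(C_*(S,S-x),B_x).$$
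If $S$ is a homology $d$-manifold, this reads $H^t(B)_x\cong\mathcal O_{S,x}\otimes H_x^{t+d}(S;B)$.

**(S3)** For compact $K\subset X$ there is a Milnor sequence
$$0\to{\lim}^1H_c^{t-1}(U;G)\to H^t_K(X;G)\to\lim H^t_c(U;G)\to0,$$
where $U$ runs over the open neighbourhoods of $K$. Indeed, $R\Gamma_K$ is the homotopy limit of $R\Gamma_{K'}$ over a cofinal sequence of compact neighbourhoods $K'$, and this system is interleaved with the $R\Gamma_c(U;-)$.

**(S4)** Let $C,C'\in D^b(R)$. If $\operatorname{Hom}(C,M)\cong H^0(C'\otimes M)$ naturally in $M\in D^b(R)$, then $C$ is perfect.

To see this, write a bounded representative of $C$ as the union of its finitely generated subcomplexes. The class in $H^0(C'\otimes C)$ corresponding to $\mathrm{id}_C$ comes from $H^0(C'\otimes C_0)$ for one such subcomplex $C_0$. By naturality, $\mathrm{id}_C$ factors through $C_0$. Thus $H^*(C)$ is finitely generated, which over $R$ means that $C$ is perfect.

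### 2.2 Intersection chains

The two lemmas below are essentially in [F2, F3]. We prove them in the generality we need.

Allowability depends only on $q$. Until Section 6 we let $q$ be any function from the singular strata to $\mathbb Z\cup\{\infty\}$, and write simply $IC$ and $IH$.

A *labelled space* is a Hausdorff space $Y$ whose points are labelled by strata of $X$, such that the set $Y_{\rm reg}$ of points with regular labels is open. Intersection chains make sense on $Y$. A product $W\times Y$ is labelled through $Y$. Maps and homotopies are *stratified* if they preserve labels.

For $L=L_x$ and $x\in S$, let $cL=\{*\}\sqcup L\times(0,1)$, with vertex labelled $S$. The sets $c_\varepsilon L=\{*\}\sqcup L\times(0,\varepsilon)$ form a neighbourhood basis of the vertex. Coefficients on products and cones are pulled back from $Y$ and $L$.

Allowable simplices of dimension at most $q(S)+1$ miss the set $Y_S$ of points labelled $S$. Therefore
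$$IC_i(Y,Y-Y_S)=0\quad\text{for }i\le q(S)+1.\tag{3}$$

**Lemma 1.**

1. For open $U_1,U_2\subset Y$, the inclusion $IC(U_1)+IC(U_2)\to IC(U_1\cup U_2)$ is a quasi-isomorphism. Thus excision and Mayer–Vietoris hold.
2. For an ENR $W$, the cross product $C_*(W)\otimes IC(Y)\to IC(W\times Y)$ is a quasi-isomorphism. In particular, $IH$ is invariant under stratified homotopy.
3. $IC(cL)\simeq\tau_{\le q(S)}IC(L)$.

*Proof.* We use operators built from affine simplices $\alpha:\Delta^{i+r}\to\Delta^i$, acting on coefficients by pullback. They preserve allowability if the preimage of each $l$-skeleton lies in the $(l+r)$-skeleton. This holds for barycentric subdivision $\mathrm{sd}$, for its standard chain homotopy to the identity, and for the shuffle triangulation of $\Delta^r\times\Delta^i$.

(1) Order the vertices of a subdivision simplex by decreasing dimension of the faces whose barycentres they are. The face opposite the last vertex meets the $l$-skeleton of $\Delta^i$ in a face of dimension at most $l-1$. It is therefore allowable if the original simplex is.

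For $A\subset Y$, let $\pi_A$ retain the simplices whose last vertex lies in $A$. The operator $\partial\pi_A-\pi_A\partial$ involves only faces opposite the last vertex. Hence
$$\pi_A\,\mathrm{sd}\,\xi\text{ is an intersection chain whenever }\xi\text{ is.}\tag{4}$$
Cover the support of $\xi\in IC(U_1\cup U_2)$ by compact sets $A_1\subset U_1$ and $A_2\subset U_2$. For large $l$, the operator $\pi_{A_1}$ splits $\mathrm{sd}^l\xi$ into intersection chains in $U_1$ and $U_2$. So on the quotient complex, $\mathrm{sd}$ is locally nilpotent and homotopic to the identity. The quotient is acyclic.

(2) The cross product with $I$ gives chain homotopies, which prove the claim for convex $W$. Mayer–Vietoris and increasing unions prove it for open subsets of Euclidean space. An ENR is a retract of such a set, and the cross product is natural.

(3) By (3), $IH_i(L)\cong IH_i(cL-*)\to IH_i(cL)$ is an isomorphism for $i\le q(S)$. For $i>q(S)$, the cone on an allowable $i$-simplex is allowable, so every $i$-cycle bounds. This includes $i=0$ when $q(S)<0$, since the vertex carries the zero coefficient. ∎

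Let $\mathcal I$ be the quotient of the constant sheaf $IC(X)$ whose stalk at $y$ is $IC(X,X-y)$. It is the sheafification of $U\mapsto IC(X,X-\overline U)$. We place $i$-chains in degree $-i$. On $X_{\rm reg}$ we have $\mathcal I\cong\mathcal E\otimes\mathcal O[n]$. For an unstratified ENR $S$ with coefficients $R$, write $\mathcal C_S$ for this sheaf. The next lemma applies to it too.

**Lemma 2.** For open $U$ and compact $K\subset U$, there are natural isomorphisms
$$IC(U)\simeq R\Gamma_c(U;\mathcal I),\qquad IC(U,U-K)\simeq R\Gamma(K;\mathcal I),\qquad IH_i^\infty(U)\cong H^{-i}(U;\mathcal I).$$

*Proof.* Choose a finite resolution $\mathcal K$ of $\mathbb Z_X$ by flat c-soft sheaves. Tensoring with each $\mathcal K^l$ is exact and produces c-soft sheaves [KS, §3.1]. So $\mathcal I\otimes\mathcal K$ computes derived sections, whether or not $\mathcal I$ is bounded.

For a closed subset $K$ of the one-point compactification $U^+$, let $T(K)$ be the homology of the cone of
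$$IC(U,U-K)\to\Gamma_c(K\cap U;\mathcal I\otimes\mathcal K).$$
By Lemma 1(1) and c-softness, $T$ has Mayer–Vietoris sequences and vanishes on points and on $\emptyset$. It takes decreasing intersections to colimits.

Embed $U^+$ in a Euclidean space, and put $T(B)=T(B\cap U^+)$ for compact $B$. We show by induction on dimension that $T$ vanishes on boxes. If a box is bisected, $T$ vanishes on the dividing face, so a nonzero class stays nonzero on one half. Repeated bisection would give a nonzero class on a point, which is impossible. Mayer–Vietoris and continuity now give $T=0$ on all compact sets. This proves the first two assertions.

Exhaust $U$ by compact sets $K_l\subset\operatorname{int}K_{l+1}$. Both towers have surjective transition maps, so $J=\lim IC(U,U-K_l)$ computes $R\Gamma(U;\mathcal I)$. The complex $J$ consists of those chains in $IC^\infty(U)$ that, for each compact $K$, agree with a finite intersection chain on all simplices meeting $K$. By (4) with $A$ large and compact, $\mathrm{sd}$ maps $IC^\infty(U)$ into $J$. The homotopy from $\mathrm{sd}$ to the identity preserves both complexes. Hence $IC^\infty(U)/J$ is acyclic. ∎

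## 3. Local computations

Fix a singular stratum $S\subset X_k$ and a point $x\in S$. Put $L=L_x$, and let
$$j:X-X^k\to X-X^{k-1},\qquad i:X_k\to X-X^{k-1}$$
be the inclusions. Choose an open neighbourhood $V$ of $x$ in $S$ that contracts to $x$ in $S$. Put $Z=V\times cL$, and identify $V$ with $V\times *$.

The following is a germ version of the mapping cylinder model of Quinn [Q] and Friedman [F1, Appendix].

**Lemma 3.** There are a stratified map $g:Z\to X$ and a stratified map $f$ from a neighbourhood of $V$ in $X$ to $Z$, both the identity on $V$, such that:

1. near $V$, the maps $gf$ and $fg$ are stratified homotopic rel $V$ to the inclusions;
2. on $Z-V$, the map $g$ is stratified homotopic to $(v,\gamma,t)\mapsto\gamma(1)$.

*Proof.* Take a metric with all distances less than 1. Topologize $\mathrm{Cyl}=S\sqcup\Pi_S\times(0,1)$ using the open subsets of $\Pi_S\times(0,1)$ and the sets $W\sqcup e^{-1}(W)\times(0,\varepsilon)$ with $W$ open in $S$.

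Let $\lambda=\lambda(\gamma,t)\in(0,1)$ be the unique solution of
$$\lambda+\max_{u\le\lambda}\operatorname{dist}(\gamma(u),\gamma(0))=t.$$
It depends continuously on $(\gamma,t)$. Define $g_0:\mathrm{Cyl}\to X$ and $f_0:N\to\mathrm{Cyl}$ to be the identity on $S$, and elsewhere
$$g_0(\gamma,t)=\gamma(\lambda),\qquad f_0(y)=(\rho_y,\operatorname{dist}(y,S)).$$
Both are continuous. For $g_0$ this uses that $\gamma([0,\lambda])$ lies within distance $t$ of $\gamma(0)$.

Sliding along $\rho_y$ gives a stratified homotopy rel $S$ from $g_0f_0$ to the inclusion. It is continuous at $S$ because $\rho$ is stationary there.

For $f_0g_0$, restrict to the neighbourhood of $S$ where $t<\operatorname{dist}(\gamma(0),X-N)$. Deform the path coordinate through the following three families in turn. Here $r$ is the path parameter and $s$ is the homotopy parameter:
$$\rho\big(\gamma(\lambda(1-s+sr)),\,r\big),\qquad\rho\big(\gamma(\lambda r),\,r+s-rs\big),\qquad\gamma\big((\lambda+s-\lambda s)r\big).$$
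These paths lie in $\Pi_S$, have the same label as $\gamma$, and join $\rho_{\gamma(\lambda)}$ to $\gamma$. Move the radial coordinate linearly from $\operatorname{dist}(\gamma(\lambda),S)$ to $t$. It stays in $(0,t]$. As $(\gamma,t)\to y\in S$, the initial points of all these paths tend uniformly to $y$. So the homotopy extends continuously by the identity on $S$.

Finally, lift the contraction of $V$ in both directions, using (H2). This gives stratified maps $\varphi:V\times L\to e^{-1}(V)$ and $\psi:e^{-1}(V)\to V\times L$ over $V$. Their composites are joined to the identities by lifts of paths that retrace themselves. Lifting the standard contraction of such paths shows, as for ordinary fibrations, that $\varphi$ and $\psi$ are inverse stratified fibre homotopy equivalences.

They induce a stratified homotopy equivalence rel $V$ between $Z$ and the open part of $\mathrm{Cyl}$ over $V$. Compose it with $g_0$ and $f_0$, and shrink neighbourhoods, to get (1). By construction $\varphi$ is stratified homotopic in $\Pi_S$ to $(v,\gamma)\mapsto\gamma$, which gives (2). ∎

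*Remark.* The lemma does not use density of $X_{\rm reg}$. It shows that each point of $V$ lies in $\overline{X_{\rm reg}}$ exactly when $L_{\rm reg}\ne\emptyset$. So $\overline{X_{\rm reg}}$ is always a union of strata, and it inherits (H1) and (H2). For Goresky–MacPherson perversities it contains every allowable simplex. One may therefore assume density in the setting of [F].

**Proposition 4.** Let $U$ run over small open neighbourhoods of $x$ in $X$.

* (a) The systems $\{IH_*(U)\}$ and $\{IH_*(U-S)\}$ are pro-isomorphic to $IH_*(cL)$ and $IH_*(L)$. Likewise $\operatorname{colim}\operatorname{Ext}^*(IC(U),M)\cong\operatorname{Ext}^*(IC(cL),M)$, and similarly for $U-S$ and $L$.
* (b) $\mathcal I|_V\cong\mathcal C_V\otimes IC(cL,cL-*)$.
* (c) If $q(S)=-1$ and $K\subset V$ is compact, then the intersection homology of the neighbourhoods of $K$ in $X$ is pro-zero.
* (d) If $F$ is weakly constructible on $X-X^k$, then $j_*F$ is weakly constructible. For some $U_0$, the map $H^0(U_0-S;F)\to H^0(j_*F)_x$ has a section natural in $F$.
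* (e) $\mathcal I$ has bounded cohomology.

*Proof.* Fix a compact $K\subset V$. Let $u$ be one of $\mathrm{id},g,gf,gfg$, regarded as a germ along $K$. Let $h(u)$ be the pro-module formed by the intersection homology of the neighbourhoods of $K$ in the source of $u$, with coefficients $u^*\mathcal E$. There are maps
$$h(gfg)\to h(gf)\to h(g)\to h(\mathrm{id}).$$
The homotopies of Lemma 3(1) fix $K$, so they keep small neighbourhoods of $K$ small. A local system on a product with $I$ is pulled back from the other factor. Lemma 1(2) therefore shows that both twofold composites are isomorphisms. Hence all three maps are isomorphisms.

The same argument applies to deleted neighbourhoods $U-S$, to pairs $(U,U-K)$, and to the ind-systems $\operatorname{Ext}^*(IC(-),M)$. By (S1) it also applies to $H^*(U-S;F)$, regarded as an ind-system of functors of $F$. So we may compute in $Z$. There, by Lemma 3(2), both $g^*\mathcal E$ and $g^*F$ are pulled back from $L$, naturally in $F$.

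The sets $W\times c_\varepsilon L$, with $W$ a neighbourhood of $K$ in $V$, are cofinal among neighbourhoods of $K$. If $q(S)=-1$, they have zero intersection homology by Lemma 1. This proves (c).

Now let $K=\{y\}$. Each $W$ contains a smaller neighbourhood that contracts to $y$ in $W$. The corresponding inclusion factors up to stratified homotopy through $y\times c_\varepsilon L$. Also $c_\varepsilon L\subset cL$ is a stratified homotopy equivalence. Thus projection identifies the systems for neighbourhoods and deleted neighbourhoods of $y$ with the constant systems for $cL$ and $L$. This proves (a).

The cross product followed by $g$ gives a sheaf map $\mathcal C_V\otimes IC(cL,cL-*)\to\mathcal I|_V$. Its stalk at $y$ is
$$C_*(V,V-y)\otimes IC(cL,cL-*)\to IC(Z,Z-y)\to IC(X,X-y).$$
The first map is a quasi-isomorphism by Lemma 1(1) and (2). The second is one by excision and the comparison above. This proves (b).

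For (d), let $j':Z-V\to Z$ be the inclusion. Pullback along $g$ and along the projection to $L$ gives maps of sheaves on $V$:
$$\mathcal H^t(j_*F)|_V\longrightarrow\mathcal H^t(j'_*g^*F)|_V\longleftarrow H^t(L;\mathrm{ev}^*F)_V.$$
We have shown that both are isomorphisms at every $y\in V$. The right-hand sheaf is constant, so $j_*F$ is weakly constructible. At $x$, the ind-system of functors $H^0(U-S;-)$ is isomorphic to the single functor $H^0(L;\mathrm{ev}^*-)$. The isomorphism out of that functor is represented at some stage $U_0$, which gives the section.

We prove (e) by descending induction on $k$. If $\mathcal I$ is bounded on $X-X^k$, then $IH_*(U-S)$ vanishes above a fixed degree by Lemma 2. By (a), so does $IH_*(L)$, and then $IH_*(cL,cL-*)$ is bounded by Lemma 1(3). The complex $\mathcal C_V$ is bounded because $V$ and $V-y$ are retracts of open subsets of a fixed Euclidean space. Now apply (b). All these bounds are independent of $x$. ∎

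## 4. The strata are homology manifolds

We prove Theorem A(1).

**Step 1: $\mathcal C_S$ is locally constant.** Take $\mathcal E=R$, $q(S)=-1$, and $q=\infty$ on every other singular stratum. Chains then avoid the other singular strata. So $j^*\mathcal I$ has zero stalks at singular points and equals $\mathcal O[n]$ on $X_{\rm reg}$. In particular, it is weakly constructible.

By Proposition 4(c), Lemma 2 and (S3), we have $H^*_K(V;i^!\mathcal I)=H_K^*(X;\mathcal I)=0$ for every compact $K\subset V$. Hence $H_c^*(W;i^!\mathcal I)=0$ for every open $W\subset V$. Comparing $W$ with $W-y$ shows that every stalk of $i^!\mathcal I$ on $V$ vanishes. Thus
$$\mathcal I|_V\cong(j_*j^*\mathcal I)|_V.$$
This complex lies in degrees $\ge-n$, and it is locally constant by Proposition 4(d).

On the other hand, $IC(cL)$ is acyclic and $IC(L)=C_*(L_{\rm reg})$. So Proposition 4(b) gives
$$\mathcal I|_V\cong\mathcal C_V\otimes C_*(L_{\rm reg})[1].$$
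By density, $L_{\rm reg}\neq\emptyset$, so $R$ is a direct summand of $C_*(L_{\rm reg})$. Therefore $\mathcal C_V[1]$ is a summand of a locally constant complex. It follows that $\mathcal C_V$ is locally constant and lies in degrees $\ge1-n$.

The remaining steps are a version of a classical criterion [Br, §V.16]; compare [LV]. Put $\Omega=C_*(S,S-x)$.

**Step 2: $\Omega$ is perfect.** By (S2), $\mathcal C_S$ is a constant complex near $x$. By Lemma 2, the map $H_*(S,S-K)\to H_*(S,S-x)$ is therefore onto for a small compact neighbourhood $K$ of $x$.

Let $r:O\to S$ be a retraction from an open subset of Euclidean space. Choose a compact polyhedron $P\subset O$ containing $K$ in its interior. The compact set $(S\cap P)-\operatorname{int}_SK$ misses $r^{-1}(x)$. It therefore lies in a compact subpolyhedron $P'\subset P-r^{-1}(x)$. By excision, the surjection above factors through $H_*(P,P')$. So $H_*(\Omega)$ is finitely generated.

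**Step 3: $\Omega$ has rank one.** Let $\kappa$ be the residue field at a prime of $R$. By local contractibility, the system $H_c^{-*}(W;\mathcal C_S\otimes\kappa)=H_*(W;\kappa)$, for $W\ni x$, is pro-isomorphic to $\kappa$ in degree zero. Then (S3) and (S2) give
$$\kappa\cong R\Gamma_x(S;\mathcal C_S\otimes\kappa)\cong\mathrm{RHom}_\kappa(\Omega\otimes\kappa,\Omega\otimes\kappa).$$
So $\Omega\otimes\kappa$ has one-dimensional total homology. The minimal free resolution of each localization of $\Omega$ thus has total rank one. Its degree $d$ agrees with the degree at the zero prime.

Hence $\Omega$ is an invertible module in homological degree $d$. By Step 1, $d$ is constant on $S$, the orientation sheaf is locally constant, and $d\le n-1$. ∎

We record a consequence. For weakly constructible $G$ on $X-X^k$, the complex $i^!j_!G\cong i^*j_*G[-1]$ is locally constant by Proposition 4(d). With $d=\dim S$, (S2) gives
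$$H^t(j_*G)_x\cong\mathcal O_{S,x}\otimes H_x^{t+d+1}(j_!G),\quad\text{naturally in }G.\tag{5}$$

## 5. Finiteness and Verdier duality

The following proposition contains Theorem A(2).

**Proposition 5.** Let $F$ be constructible on $X$. Then:

* (a) $DF$ is constructible;
* (b) the natural map $DF\otimes M\to D_MF$ is an isomorphism for every $M\in D^b(R)$;
* (c) $F\to DDF$ is an isomorphism.

*Proof.* These properties are stable under cones and summands.

**A single stratum.** On a homology manifold $S$, the augmentation of $C_*(S)$ gives a map $\mathcal C_S\otimes M\to a^!M$. Its adjoint $M_S\to D_M\mathcal C_S$ is an isomorphism on stalks, by (2) and local contractibility. Since $\mathcal C_S=\mathcal O_S[d]$ is invertible, we get $a^!M\cong\mathcal C_S\otimes M$. So (a)–(c) hold for $R_S$. By (S2), a constructible complex on $S$ is locally a constant perfect complex, so they hold for it too.

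**Reduction.** Assume the proposition on $X-X^k$. We prove it on $X-X^{k-1}$. Every constructible $G$ there lies in a triangle
$$j_!j^*G\to G\to i_*i^*G\to.\tag{6}$$
Since $D_Mi_*=i_*D_M$, the last term satisfies (a)–(c). It remains to treat $j_!F$, for $F$ constructible on $X-X^k$, at a point $x\in S\subset X_k$. Recall that $D_Mj_!F=j_*D_MF$.

**The system of deleted neighbourhoods.** Put $C_U=R\Gamma_c(U-S;F)$ for $U\ni x$. By (2),
$$H^0(j_*D_MF)_x=\operatorname{colim}_U\operatorname{Hom}(C_U,M).$$
By induction, $D_MF\cong DF\otimes M$ is weakly constructible for every $M$. Proposition 4(d) shows that the displayed functor of $M$ is a retract of $\operatorname{Hom}(C_{U_0},-)$. Idempotents split in $D^b(R)$. So there is $C(F)\in D^b(R)$ with
$$H^0(j_*D_MF)_x\cong\operatorname{Hom}(C(F),M),\quad\text{naturally in }M.\tag{7}$$
By Yoneda's lemma, the pro-object $\{C_U\}$ of $D^b(R)$ is isomorphic to $C(F)$. The projection formula and (S3) then give
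$$H^t_x(j_!(F\otimes M))\cong H^t(C(F)\otimes M),\quad\text{naturally in }M.\tag{8}$$

**Finiteness.** By induction $DF$ is constructible, so (8) also applies to $DF$. Combining (7), (5) and (8), we obtain natural isomorphisms
$$\operatorname{Hom}(C(F),M)\cong H^0\big(j_*(DF\otimes M)\big)_x\cong\mathcal O_{S,x}\otimes H^{d+1}\big(C(DF)\otimes M\big).$$
By (S4), $C(F)$ is perfect.

**Proof of (a).** The complex $Dj_!F=j_*DF$ is weakly constructible by Proposition 4(d). By (7), its stalk cohomology at $x$ is $\operatorname{Ext}^*(C(F),R)$, which is finitely generated.

**Proof of (b).** On stalk cohomology the map is a natural transformation
$$H^*((Dj_!F)_x\otimes M)\to\operatorname{Ext}^*(C(F),M).$$
It is an isomorphism for $M=R$. Both sides commute with direct sums of modules, because $C(F)$ is perfect. So it is an isomorphism for projective modules, and hence for bounded complexes of projectives. These represent all of $D^b(R)$.

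**Proof of (c).** We claim that $H^t_x(G)\to\{H^t_c(U;G)\}_{U\ni x}$ is a pro-isomorphism for every constructible $G$ on $X-X^{k-1}$. By (6) and the five lemma, it suffices to consider complexes $j_!F$ and $i_*B$. By (S3), it suffices that their systems be pro-isomorphic to constant ones. For $j_!F$ this was shown above. For $i_*B$, write $B\cong\mathcal C_S\otimes A$ near $x$, with $A\in D^b(R)$. The system is then $H^t(C_*(U\cap S)\otimes A)$, and local contractibility applies.

Now take $G=Dj_!F=j_*DF$. Since $i^!G=0$, the systems $\{H^t_c(U;G)\}$ are pro-zero. The complexes $R\Gamma_c(U;G)$ are uniformly bounded, so filtering them by truncations gives
$$H^*(DG)_x=\operatorname{colim}_U\operatorname{Ext}^*(R\Gamma_c(U;G),R)=0.$$
Thus both $j_!F$ and $DDj_!F$ vanish on $X_k$. Off $X_k$, biduality holds by induction. ∎

## 6. Poincaré duality

From now on $p$ and $q$ are complementary perversities, and $\mathcal I=\mathcal I^p(\mathcal E)$. We use the usual uniqueness argument for Deligne sheaves.

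**Lemma 6.** Let $F,G\in D^b(X)$ satisfy $i_S^*F\in D^{\le p(S)}$ and $i_S^!G\in D^{\ge p(S)+2}$ for every singular $S$. Then every morphism $F|_{X_{\rm reg}}\to G|_{X_{\rm reg}}$ extends uniquely over $X$.

*Proof.* Add one layer at a time. In the exact sequence
$$\operatorname{Hom}(i^*F,i^!G)\to\operatorname{Hom}(F,G)\to\operatorname{Hom}(j^*F,j^*G)\to\operatorname{Hom}(i^*F,i^!G[1]),$$
the outer terms vanish for degree reasons on each component of the layer. ∎

In particular, if two complexes satisfy both degree conditions in (1), then an isomorphism between them on $X_{\rm reg}$ extends to an isomorphism on $X$.

**Proof of Theorem B(1).** Let $d=\dim S$. By Proposition 4(b) and Theorem A(1),
$$\mathcal I|_V\cong\mathcal O_V[d]\otimes IC(cL,cL-*).$$
So $\mathcal I$ is weakly constructible. By (3), the complex $i_S^*\mathcal I[-n]$ lies in degrees at most $n-d-q(S)-2=p(S)$.

The complex $i^!\mathcal I$ is locally constant, by Proposition 4(d) and the triangle $i^!\mathcal I\to i^*\mathcal I\to i^*j_*j^*\mathcal I$. Therefore (S2), (S3) and Proposition 4(a) give
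$$H^t(i^!\mathcal I[-n])_x\cong\mathcal O_{S,x}\otimes H_x^{t+d-n}(\mathcal I)\cong\mathcal O_{S,x}\otimes IH_{n-d-t}(cL).$$
By Lemma 1(3), this vanishes for $t<n-d-q(S)=p(S)+2$. So $\mathcal I[-n]$ satisfies (1) with coefficients $\mathcal E\otimes\mathcal O$. ∎

**Proof of Theorem A(3).** We show by descending induction that $\mathcal I$ is constructible. Suppose that $j^*\mathcal I$ is. By Lemma 2 and Proposition 4(a), $IH_*(L)$ is the homology of the perfect complex $C(j^*\mathcal I)$ of Section 5. It is therefore finitely generated. By Lemma 1(3) and Proposition 4(b), so is the stalk cohomology of $\mathcal I$ on $S$.

If $X$ is compact, then (2), Proposition 5(b) and the projection formula give
$$\operatorname{Hom}(IC(X),M)\cong H^0(R\Gamma(X;D\mathcal I)\otimes M)$$
naturally in $M$. By (S4), $IC(X)$ is perfect. ∎

**Proof of Theorem B(2).** Put $G=D_M\mathcal I$. By (2) and Lemma 2,
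$$H^t(U;G)=\operatorname{Ext}^t(IC(U),M).$$
For $x\in S$ it follows that
$$H^t(i_S^!G)_x=\operatorname{colim}_U\operatorname{Ext}^t(IC(U,U-S),M).$$
By (3), this vanishes for $t\le q(S)+1$. So $G$ always satisfies the costalk condition in (1) for the perversity $q$.

At a regular point $y$, local contractibility gives $H^t(G)_y=\operatorname{Ext}^t(\mathcal E_y,M)$. Moreover $\mathcal H^0(G)=\mathcal Hom(\mathcal E,M)$ on $X_{\rm reg}$. This gives a canonical morphism
$$\mathcal E^\dagger\otimes\mathcal O=\mathcal Hom(\mathcal E,M)\to G|_{X_{\rm reg}}.$$
By Theorem B(1) and Lemma 6, both applied to $q$, it extends uniquely to
$$\Phi:\mathcal I^q(\mathcal E^\dagger)[-n]\to G.$$
Define $\Phi_U=H^i(U;\Phi)$, using Lemma 2.

All the $\Phi_U$ are isomorphisms exactly when $\Phi$ is one. By Lemma 6, this happens exactly when $\Phi$ is an isomorphism on $X_{\rm reg}$ and $i_S^*G\in D^{\le q(S)}$ for every singular $S$. The first requirement is the first line of (T). The second is the second line, because Proposition 4(a) and Lemma 1(3) give
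$$H^t(G)_x\cong\operatorname{Ext}^t(\tau_{\le q(S)}IC(L_x),M).\qquad∎$$

**Proof of Theorem B(3).** Put $F=j^*\mathcal I^q(\mathcal E^\dagger)$. The preceding proof, applied on $X-X^k$, gives $j^*G\cong F[-n]$. Using Proposition 4(a), (5) and (S3), we obtain
$$\begin{aligned}\operatorname{Ext}^t(I^pC_*(L;\mathcal E),M)&\cong H^t(j_*j^*G)_x\cong H^{t-n}(j_*F)_x\\&\cong\mathcal O_{S,x}\otimes H_x^{t-n+d+1}(j_!F)\\&\cong\mathcal O_{S,x}\otimes I^qH_{n-d-1-t}(L;\mathcal E^\dagger).\qquad∎\end{aligned}$$

**Proof of Corollary C.** If $M$ is injective, then $\operatorname{Ext}^i(C,M)=\operatorname{Hom}(H_iC,M)$. So (T) holds, and part 1 follows.

In part 2 the first line of (T) is automatic. By the universal coefficient sequence, the only possibly nonzero group in the second line is $\operatorname{Ext}^1(I^pH_{q(S)}(L_x;\mathcal E),R)$. The link homology is finitely generated by Theorem A(3). So this group vanishes exactly when $I^pH_{q(S)}(L_x;\mathcal E)$ is torsion free.

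The exact sequence is the universal coefficient sequence for $I^pC_*(X;\mathcal E)$. Its right-hand term is torsion free. For a finitely generated module $A$, the module $\operatorname{Ext}^1(A,R)\cong\operatorname{Hom}(\operatorname{Tors}A,Q/R)$ is torsion. This gives the last assertion. ∎

*Remark.* For noncompact $X$, the exact sequence is the right general statement. The 2007 preprint version of [F] states separate free and torsion dualities under a hypothesis on the torsion submodule alone, and that hypothesis is insufficient. The complement of the dyadic solenoid in $S^3$ has $H_1=\mathbb Z[1/2]$ and $H_2=0$, but $H_1^\infty\cong\operatorname{Ext}^1(\mathbb Z[1/2],\mathbb Z)\ne0$.

## 7. Examples

### 7.1 Compact domination is a real restriction

*For every $n\ge6$ there is a compact $X$ as in §1.2, consisting of an $n$-manifold and one singular point, whose homotopy link is not compactly dominated.*

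We use groups of the kind studied by Leary [Le]. Let $\Lambda$ be a finite connected flag complex with nontrivial perfect fundamental group. Let $\Gamma_0$ be generated by the directed edges of $\Lambda$. Impose the relations that reversed edges are inverse, and that $abc=a^{-1}b^{-1}c^{-1}=1$ for each directed triangle $(a,b,c)$.

The edges of a triangle then commute. So for each $t\in\mathbb Z$, sending an edge loop $(a_1,\dots,a_r)$ to $a_1^t\cdots a_r^t$ defines a homomorphism $\theta_t:\pi_1\Lambda\to\Gamma_0$. Let $\Gamma_l$ be the quotient of $\Gamma_0$ by the normal closure of the images of the $\theta_t$ with $|t|\le l$. Each $\Gamma_l$ is finitely presented, and each map $\Gamma_l\to\Gamma_{l+1}$ has perfect kernel.

By the Dicks–Leary presentation [DL], $\Gamma=\operatorname{colim}\Gamma_l$ is the Bestvina–Brady group of $\Lambda$. It is not finitely presented, because $\Lambda$ is not simply connected [BB].

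Choose a compact $n$-manifold $P$ whose connected boundary $B_0$ has fundamental group $\Gamma_0$. A regular neighbourhood of a presentation complex in $\mathbb R^n$ will do. The manifold plus construction [GT, Theorem 3.1] gives compact cobordisms $(W_l;B_l,B_{l+1})$ such that $W_l$ deformation retracts to $B_{l+1}$ and $B_l\subset W_l$ induces $\Gamma_l\to\Gamma_{l+1}$. Put $Y_l=\bigcup_{r\ge l}W_r$, and let $X$ be the one-point compactification of $P\cup Y_0$.

Performing the deformation retractions in succession preserves every $Y_l$ and pushes $Y_0$ to infinity. This gives (H1). Condition (H2) is trivial over a point.

The inclusion $Y_1\subset Y_0$ is a homotopy equivalence, and $\pi_1Y_0=\Gamma$. Up to homotopy this inclusion factors through $L_\infty$, by $y\mapsto\rho_y$ followed by $\gamma\mapsto g_0(\gamma,\varepsilon)$ for small $\varepsilon$. If $L_\infty$ deformed into a compact subset, the inclusion would be homotopic to a map into a compact submanifold of $Y_0$. Then $\Gamma$ would be a retract of a finitely presented group, hence finitely presented. This is a contradiction.

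Thus $X$ fails the hypotheses of [F]. So does its product with any closed manifold, since the new homotopy links retract onto $L_\infty$.

### 7.2 The strata need not be manifolds

Bing's dogbone space $B$ is not a manifold, but $B\times\mathbb R\cong\mathbb R^4$ [Bi]. For a closed manifold $T$, the space $B\times cT$ satisfies our hypotheses. Its regular part is a manifold and its singular stratum is $B$. So "homology manifold" cannot be replaced by "manifold" in Theorem A(1).

### 7.3 Condition (H2) cannot be dropped

Let $X$ be the suspension of the 2-torus, and let its singular stratum $S$ be the circle obtained by suspending two points. Both strata are manifolds, and (H1) holds because $S$ is a subpolyhedron. Take $R=\mathbb Q$ and $p=q=0$.

Every allowable 1-cycle can be coned to a pole, so $IH_1=0$. The suspension of a homologically nontrivial loop avoiding the two points is allowable and nonzero in $H_2(X)$, so $IH_2\ne0$. Duality fails.
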